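\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{im}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Complete submanifolds with nullity\\ beyond rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study complete submanifolds of space forms with relative nullity and
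Gauss map of arbitrary rank $r$. A minimal submanifold $M^m$ of
$\Hy^{m+p}$ with scalar curvature bounded from below is a generalized
cone if its sectional curvature is at most $-1$ and $m>2p$, and also if
$r\leq\min\{3,m-1\}$. For every $m\geq5$ there are properly embedded
counterexamples of rank four. In Euclidean space, a real analytic
submanifold with bounded second fundamental form is a cylinder whenever
$m>r+r^2/4$, and this is sharp for every $r$. In $\Sf^{m+p}$, a
submanifold with sectional curvature at most $1$ is totally geodesic if
$m>\max\{2p,3\}$.
\end{abstract}

Let $f\colon M^m\to\Q_c^{m+p}$ be an isometric immersion of a complete
connected Riemannian manifold into a space form, and let $\nu$ be its
index of relative nullity. The \emph{rank} of $f$ is $r=m-\min\nu$.
If $r<m$, an open subset of the submanifold is foliated by complete
totally geodesic subspaces of $\Q_c^{m+p}$. The basic problem is to
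decide when this forces $f$ to be a cylinder or a cone.

For $c=0$, Hartman \cite{ha} settled the case of nonnegative Ricci
curvature; see \cite{gf} for an extension. Minimal submanifolds of rank
two were studied by Dajczer, Kasioumis, Savas-Halilaj and Vlachos
\cite{dksv1,dksv2,dksv3}. When the scalar curvature is bounded from below,
they showed that $f$ is a cylinder over a surface if $c=0$, and a
generalized cone over a surface if $c<0$ and $m=3$. Their method depends
on the conullity being a plane. Here we allow any rank and any dimension.
\medskip

\noindent{\bf Definition}: Let $V\neq0$ be a spacelike subspace of the
Lorentzian space $\Lo^{n+1}\supset\Hy^n$. The \emph{generalized cone}
over an immersion $g\colon L\to\Hy^n\cap V^\perp$ is the immersion
$$
(x,w)\in L\times V\mapsto\sqrt{1+|w|^2}\,g(x)+w\in\Hy^n.
$$

Fixing $w\neq0$ gives a copy of $g$ in an equidistant submanifold. Thus
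these are the cones that appear in the theorem of \cite{dksv3}.

\begin{theorem}\label{main}
Let $f\colon M^m\to\Hy^{m+p}$ be a minimal isometric immersion of rank
$r>0$, where $M^m$ is complete and has scalar curvature bounded from below.
\begin{itemize}
\item[(i)] If $r\leq3$ and $m>r$, then $f$ is a generalized cone over a
complete minimal submanifold of dimension $r$.
\item[(ii)] If $M^m$ has sectional curvature $K\leq-1$ and
$m>k=\min\{r+1,2p\}$, then $f$ is a generalized cone over a complete
minimal submanifold of dimension at most $k$.
\end{itemize}
\end{theorem}

The condition $K\leq-1$ is automatic in rank two. Part (ii) applies in any
codimension if $\nu\geq2$, and it needs no assumption on the nullity if
$m>2p$. By part (i), the hypothesis $\nu\geq1$ of \cite{dksv3} is enough
in dimension four as well. It is not enough in any higher dimension.

\begin{theorem}\label{exhyp}
For any $m\geq5$ and $\delta>0$ there is a proper minimal embedding
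$f\colon\R^m\to\Hy^{m+2}$ of rank four, with second fundamental form of
norm less than $\delta$, no open part of which lies in an $m$-dimensional
generalized cone.
\end{theorem}

Hence, in Theorem \ref{main} one can replace neither $r\leq3$ by $r\leq4$
nor $K\leq-1$ by $K\leq-1+\delta$. Euclidean space behaves differently:
there, enough nullity produces a cylinder in every rank, even without
minimality or a sign condition on the curvature.

\begin{theorem}\label{cyl}
Let $f\colon M^m\to\R^n$ be a real analytic isometric immersion of rank
$r$ of a complete manifold, with bounded second fundamental form. Then $f$
is a cylinder over a complete submanifold of dimension at most
$r+\lfloor r^2/4\rfloor$. For every $r$ there is a hypersurface of exactly
this dimension that satisfies the hypotheses and has no Euclidean factor.
\end{theorem}

This covers all complete minimal submanifolds with scalar curvature
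bounded from below. For $r=2$ compare \cite{dg}. Boundedness cannot be
dropped, because of the irreducible complete ruled hypersurfaces of any
dimension in \cite[p.~409]{dg}. For minimal submanifolds with $r\leq3$
the bound improves to $r$, by \cite{dksv1} and Lemma \ref{low} below.
Again, rank four is where this stops.

\begin{theorem}\label{exeuc}
There is a proper minimal immersion $f\colon\Sf^1\times\R^4\to\R^7$ with
bounded second fundamental form and $\nu=1$ everywhere that is not a
cylinder.
\end{theorem}

Our minimal examples are ruled with rulings of codimension two. Other
complete minimal Euclidean submanifolds of rank four with such rulings
were constructed in \cite{dv}.

The method behind Theorem \ref{main} also applies in the sphere.

\begin{theorem}\label{sph}
Let $f\colon M^m\to\Sf^{m+p}$ be an isometric immersion of a complete
manifold with $K\leq1$. If either $\nu\geq2$ everywhere or
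$m>\max\{2p,3\}$, then $f$ is totally geodesic.
\end{theorem}

Cartan's minimal isoparametric hypersurface of $\Sf^4$ has $K\leq1$ and
$\nu=1$, so the nullity bound is optimal. Florit \cite{fl} obtained the
conclusion for $m>2p+\nu_m$, where $\nu_m$ is an unbounded sequence
defined by the Radon--Hurwitz numbers. In hyperbolic space, it was shown
in \cite{cf} that if $M^m$ is complete, $K\leq-1$ and $m\geq2p^2+3p$,
then the second fundamental form is not bounded away from zero.

We do not know whether $r+1$ can be replaced by $r$ in part (ii) of
Theorem \ref{main}, nor whether there are hypersurfaces as in Theorems
\ref{exhyp} and \ref{exeuc}.

\section{Preliminaries}

Let $f\colon M^m\to\Q_c^{m+p}$, $c\in\{-1,0,1\}$, have rank $0<r<m$ and
second fundamental form $\a$, with $M^m$ complete. On the open set $U$
where $\nu=m-r$, the relative nullity distribution $\D$ has complete
totally geodesic leaves. Set $E=\D^\perp$, and let $\n^v$ and $\n^h$ be
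the induced connections on $\D$ and $E$. The \emph{splitting tensor} is
$C_TX=-(\n_XT)_E$. For sections $S,T$ of $\D$ and $X,Y$ of $E$ we have
\begin{gather}
\n_SC_T=C_TC_S+C_{\n_ST}+c\<S,T\>I,\label{E1}\\
(\n^h_XC_T)Y-(\n^h_YC_T)X=C_{\n^v_XT}Y-C_{\n^v_YT}X,\label{E2}\\
(\n_T\a)(X,Y)=\a(C_TX,Y).\label{E3}
\end{gather}
For these facts see \cite{dt}. We call an endomorphism $B$ of $E$
\emph{$\a$-symmetric} if $\a(BX,Y)=\a(X,BY)$. By \eqref{E3}, every
polynomial in $C_T$ is $\a$-symmetric.

\begin{proposition}\label{eig}
Let $x\in U$. If $c\leq0$, assume that $\a$ is bounded.
\begin{itemize}
\item[(i)] If $c=1$ and $T\neq0$, then $C_T$ has no real eigenvalue.
\item[(ii)] If $c=0$, there is $\delta>0$ such that
$|X-C_TX|\geq\delta|X|$ for all $T\in\D(x)$ and $X\in E(x)$.
\item[(iii)] If $c=-1$ and $T\neq0$, every real eigenvalue of $C_T$ has
absolute value less than $|T|$.
\end{itemize}
\end{proposition}

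\proof Use parallel frames along the geodesic $\gamma$ with unit initial
vector $T\in\D(x)$. The solution of $P'=-C_{\gamma'}P$, $P(0)=I$, is
invertible, and $P''+cP=0$ by \eqref{E1}. By \eqref{E3} we have
$\a_{\gamma(t)}(P(t)X,Y)=\a_x(X,Y)$; cf.\ \cite[Proposition 1]{cf}.
If $\a$ is bounded, it follows that $|P(t)X|\geq\delta|X|$ for all
$t\in\R$, with $\delta>0$ depending only on $x$. In the three cases $P(t)$
equals $\cos t\,I-\sin t\,C_T$, $I-tC_T$ and $\cosh t\,I-\sinh t\,C_T$,
and the claims follow.\qed

By the Gauss equation, $K\leq c$ means that
$$
\kappa(X,Y)=\<\a(X,X),\a(Y,Y)\>-|\a(X,Y)|^2\leq0
\quad\text{for all }X,Y.
$$

\begin{proposition}\label{florit}
Any isometric immersion $f\colon M^m\to\Q_c^{m+p}$ with $K\leq c$ has
rank $r\leq2p$.
\end{proposition}

\proof See \cite{fl}.\qed

A minimal immersion is real analytic, and its scalar curvature is bounded
from below if and only if $\a$ is bounded. In that case the Ricci curvature
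is bounded and the Omori--Yau principle holds \cite{amr}: for every smooth
function $\Phi$ bounded from above there are points $x_j$ with
$\Phi(x_j)\to\sup\Phi$, $|\n\Phi|(x_j)\to0$ and
$\limsup\Delta\Phi(x_j)\leq0$.

Inner products are extended to complex vectors bilinearly, while $|\cdot|$
denotes the Hermitian norm.

\section{Generalized cones}

In this section $f$ is real analytic, $c\leq0$ and $\a$ is bounded. We
show that cones and cylinders can be recognized on any open set.

\begin{proposition}\label{global}
Let $V\neq0$ be a subspace of $\R^n$, respectively a spacelike subspace of
$\Lo^{n+1}$, that is orthogonal to the normal spaces of $f$ along a
nonempty open set. Then $f$ is a cylinder, respectively a generalized
cone, over a complete submanifold of dimension $m-\dim V$, which is minimal
if $f$ is.
\end{proposition}

\proof By analyticity, $V$ is orthogonal to all normal spaces. Let
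$c=-1$. The map $(y,w)\mapsto\sqrt{1+|w|^2}\,y+w$ identifies
$(\Hy^n\cap V^\perp)\times V$ with $\Hy^n$. The slice $\{y\}\times V$
through a point $z$ is $\Hy^n\cap(\R z+V)$. Thus the slices are totally
geodesic and tangent to $f$, and they induce a totally geodesic foliation
of $M^m$. Its leaves are complete, so each one covers a slice and is
therefore mapped isometrically onto it. Hence $M^m=L\times V$ with
$L=f^{-1}(V^\perp)$, and $f$ is the generalized cone over $g=f|_L$.
The leaves lie in the relative nullity and the second fundamental form of
$g$ is the restriction of $\a$, which gives the last claim. For $c=0$ use
the translates of $V$ as slices.\qed

\begin{proposition}\label{vertex}
Let $c=-1$. Suppose that on a connected open subset of $U$ the space
$\R I+\{C_T:T\in\D\}$ equals either
\begin{itemize}
\item[(a)] $\R I$, with $r\geq2$; or
\item[(b)] $\spa\{I,J\}$ where $J^2=-I$, with $4\leq r\leq m-2$.
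\end{itemize}
Then $f$ is a generalized cone over a submanifold of dimension $r$ in case
(a) and $r+1$ in case (b).
\end{proposition}

\proof Consider $V=\{af+f_*T:T\in\D,\ C_T=aI\}$. It is a smooth bundle of
subspaces of $\Lo^{n+1}$, of dimension $m-r$ or $m-r-1$, and it is
spacelike by Proposition \ref{eig}. By Proposition \ref{global}, it
suffices to show that $V$ is constant. For a section $w=af+f_*T$ we have
$$
w_*S=(S(a)+\<S,T\>)f+f_*(aS+\n_ST),\qquad
w_*X=X(a)f+f_*\n^v_XT.
$$
The first vector lies in $V$ by \eqref{E1}. The second does if
$B_X=X(a)I-C_{\n^v_XT}$ vanishes. By \eqref{E2} we have $B_XY=B_YX$.
Now $B_X$ is multiplication by a real number in case (a) and by a complex
number in case (b). Choosing $Y$ independent of $X$ over the corresponding
field gives $B_X=0$.\qed

\section{The splitting tensor}

We say that condition $(*)$ holds at a point of $U$ if, for every
$T\in\D$, real polynomial $\rho$ and normal vector $\xi$, the quadratic
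form $\<\a(\rho(C_T)X,X),\xi\>$ on $E$ is either zero or indefinite.

\begin{lemma}\label{low}
Condition $(*)$ holds on $U$ if $f$ is minimal or if $c=1$. If $f$ is
minimal, then $C_T\in\R I$ when $r=3$, and $C_T\in\spa\{I,J\}$ when $r=2$,
where $J$ is a rotation by a right angle.
\end{lemma}

\proof Let $\tau_j$ be the trace of $\a(C_{\gamma'}^j\cdot,\cdot)$ along a
unit speed geodesic in a leaf. By \eqref{E1} and \eqref{E3},
$\tau_j'=(j+1)\tau_{j+1}+cj\tau_{j-1}$. If $f$ is minimal, all $\tau_j$
vanish by induction. Thus $A_\xi\rho(C_T)$ is symmetric and traceless for
every shape operator $A_\xi$, which gives $(*)$.

In particular, $\rho(C_T)$ cannot have rank one, for then every
$A_\xi\rho(C_T)$ would vanish. But a nonscalar endomorphism of $\R^3$
always has a real polynomial of rank one: either the spectral projection
of a simple real eigenvalue, or the last nonzero power of its nilpotent
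part. This settles $r=3$. If $r=2$ and $A_\xi\neq0$, then
$C_T=A_\xi^{-1}(A_\xi C_T)$ is a product of two traceless symmetric
endomorphisms of a plane, so it lies in $\spa\{I,J\}$.

If $c=1$ and $T\neq0$, then $C_T$ has no real eigenvalue, so some real
polynomial $J$ in $C_T$ satisfies $J^2=-I$. Replacing $X$ by $JX$ reverses
the sign of the forms in $(*)$.\qed

A \emph{decomposition} of $\a$ is a direct sum $E=E_1\oplus E_2$ of nonzero
subspaces such that
$$
\a(E_1,E_2)=0\quad\text{and}\quad\a(E_1,E_1)\perp\a(E_2,E_2).
$$
We do not require $E_1\perp E_2$. Every $\a$-symmetric $B$ preserves both
summands. Indeed, for $X\in E_1$ and $Y\in E_2$ the vector
$\a(BX,Y)=\a(X,BY)$ lies in two orthogonal spaces, hence vanishes.

\begin{lemma}\label{alg}
Assume that $K\leq c$ and that $(*)$ holds at $x\in U$. Then the
endomorphisms $C_T$, $T\in\D(x)$, are semisimple and commute. If a
projection $\Pi\neq0,I$ is a real polynomial in some $C_T$, then
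$\im\Pi\oplus\ker\Pi$ is a decomposition of $\a$.
\end{lemma}

\proof Let $N$ be a real polynomial in $C_T$ with $N^2=0$, and set
$\beta=\a(N\cdot,\cdot)$. Since $\a(NX,NY)=0$, we have
$$
\kappa(NX+tX,NY-tY)=-4t^2\<\beta(X,X),\beta(Y,Y)\>+O(t^3).
$$
So $\<\beta(X,X),\beta(Y,Y)\>$ is nonnegative, and by $(*)$ it vanishes.
Taking $Y=X$ gives $\beta=0$, that is, $N=0$. Thus $C_T$ is semisimple.

If $X\in\im\Pi$ and $Y\in\ker\Pi$, then $\a(X,Y)=0$ and hence
$\<\a(X,X),\a(Y,Y)\>\leq0$. Equality holds by $(*)$, so we have a
decomposition.

We prove commutativity by induction on $\dim E$, as a statement of linear
algebra. If $\a$ has a decomposition, the summands are invariant and
inherit the hypotheses. Otherwise, each element of
$\mathcal C=\R I+\{C_T\}$ has irreducible minimal polynomial. The traceless
elements of $\mathcal C$ then satisfy $B^2=-Q(B)I$ for a positive definite
quadratic form $Q$. If $\dim\mathcal C\geq3$, we find
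$J_1,J_2\in\mathcal C$ with $J_i^2=-I$ and $J_1J_2=-J_2J_1$. Then
$\a(J_1X,J_2X)=0$, so $\kappa(J_1X,J_2X)=|\a(X,X)|^2$, which is
impossible. Hence $\dim\mathcal C\leq2$.\qed

The Bianchi identity imposes a strong restriction on decompositions.

\begin{lemma}\label{cartan}
Let $E=E_1\oplus E_2$ be a smooth decomposition of $\a$ on an open set
where $(*)$ holds. For any orthonormal basis $\{T_j\}$ of $\D$ we have
\be\label{tensor}
\sum_jC_{T_j}|_{E_1}\otimes C_{T_j}|_{E_2}=-c\,I\otimes I.
\ee
\end{lemma}

\proof Let $\bar R$ be the curvature tensor of $M^m$ minus that of constant
curvature $c$. The nullity of $\bar R$ is $\D$. In fact, a vector $Z$ in it
satisfies $\<\a(Z,Z),\a(Y,Y)\>=|\a(Z,Y)|^2$ for all $Y$, and this vanishes
by $(*)$.

Set $F_i=E_i\oplus\D$. By the Gauss equation, $\bar R$ vanishes whenever
it has an entry in $F_1$ and an entry in $F_2$. Take sections $X,X',X''$
of $F_1$ and $Y,Y',Y''$ of $F_2$. In the identity
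$$
(\n_X\bar R)(Y,Y',X',Y'')+(\n_Y\bar R)(Y',X,X',Y'')
+(\n_{Y'}\bar R)(X,Y,X',Y'')=0
$$
only the term $-\bar R(Y,Y',\n_XX',Y'')$ survives. So the $E_2$-component
of $\n_XX'$ lies in the nullity of $\bar R$ and vanishes. Thus $F_1$ is a
totally geodesic distribution, and so is $F_2$.

It follows that $\bar R(X,X')X''\in F_1$. These vectors span $F_2^\perp$,
again because the nullity of $\bar R$ is $\D$. Hence
$F_2^\perp\subset F_1\cap E=E_1$, and equality holds by dimension.
Therefore $E_1$ and $E_2$ are orthogonal and $\n^h$-parallel. Since they
are also invariant under all $C_T$, for $X,X'$ in $E_1$ and $Y,Y'$ in $E_2$
we get
\begin{align*}
c\<X,X'\>\<Y,Y'\>&=\<R(X,Y)Y',X'\>=-\<\n_YY',\n_XX'\>\\
&=-\sum_j\<C_{T_j}X,X'\>\<C_{T_j}Y,Y'\>,
\end{align*}
which is \eqref{tensor}.\qed

The equality case of Proposition \ref{florit} was studied by Florit and
Zheng \cite{fz}. We only need it in the presence of a complex structure,
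where there is a short argument.

\begin{lemma}\label{extremal}
Assume that $K\leq c$ and $r=2p\geq4$. If at each point of an open subset
of $U$ there is an $\a$-symmetric $J$ with $J^2=-I$, then $\a$ has a smooth
decomposition near each of these points.
\end{lemma}

\proof Fix a point, let $W$ be the normal space, and regard $E$ as $\C^p$
by means of $J$. Then $\beta(X,Y)=\a(X,Y)-i\a(JX,Y)$ is complex bilinear.
If $\beta(Y,Y)=0$, then
$$
\kappa(Y+tZ,JY-tJZ)=4t^2|\a(Y,Z)|^2+O(t^3),
$$
so $Y=0$. Hence $\varphi([Y])=[\beta(Y,Y)]$ is a finite morphism between
the projective spaces of $E$ and $W\otimes\C$.

Let $V_X=\ker\beta(X,\cdot)$ and $W_X=\a(X,E)$. For $Y\in V_X$ we have
$\kappa(X,JY)=-\kappa(X,Y)$, so $\kappa(X,Y)=0$. As in \cite{fl}, the first
variation of $\kappa$ in $X$ then gives $\a(Y,Y)\perp W_X$. Thus
$\varphi$ maps $\mathbb P(V_X)$ into $\mathbb P(W_X^\perp\otimes\C)$, and
$\dim_\C V_X\leq p-\dim W_X$. Since $\beta(X,E)\subset W_X\otimes\C$,
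both this inequality and this inclusion are equalities.

The equation $\det\beta(X,\cdot)=0$ provides a connected local complex
hypersurface $H\subset E$ on which $\dim V_X$ is a positive constant. Along
$H$ the spaces $\beta(X,E)$ vary holomorphically and are invariant under
conjugation, so $W_X$ is constant. Then $V_X=V$ is constant too, because
$\mathbb P(V_X)$ is an irreducible component of
$\varphi^{-1}(\mathbb P(W_X^\perp\otimes\C))$. Let $E'$ be the complex span
of $H$. From $\beta(E',V)=0$ we get $E'\cap V=0$. Hence $V$ is a complex
line and $E'\oplus V$ is a decomposition, with normal parts of dimensions
$p-1$ and $1$.

By induction, $\a(z,z)=\sum_j\re(z_j^2)\xi_j$ in suitable complex
coordinates, with $\xi_1,\dots,\xi_p$ orthonormal. These forms make up a
single orbit of $GL(2p,\R)\times O(p)$. Therefore the frames can be chosen
smoothly near each point.\qed

\section{The proofs of Theorems \ref{main} and \ref{sph}}

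We first deal with rank two. Equations \eqref{lam} below extend those used
in \cite{dksv3} for $m=3$. We apply the maximum principle to a different
function, which tends to $-\infty$ at the totally geodesic points, so that
these need no separate study.

\begin{lemma}\label{two}
Let $f$ be as in Theorem \ref{main}, with $r=2<m$. Then $C_T\in\R I$ on $U$.
\end{lemma}

\proof By Lemma \ref{low}, locally $C_T=\<v,T\>I+\<u,T\>J$ with
$u,v\in\Gamma(\D)$. Set $\lambda=v+iu$, and let $e_1,e_2=Je_1$ be an
orthonormal frame of $E$. Equations \eqref{E1} and \eqref{E2} become
\be\label{lam}
\n_S\lambda=\<\lambda,S\>\lambda-S,\qquad
\n^v_{e_2}\lambda=i\n^v_{e_1}\lambda.
\ee
Let $v'$ be the component of $v$ orthogonal to $u$. Since
$C_{v'}=|v'|^2I$, Proposition \ref{eig} gives $|v'|<1$. The functions
$q=1-\<\lambda,\lambda\>$ and $b=1-|\lambda|^2$ satisfy
\be\label{qb}
|q|^2-b^2=4(|u|^2-|u\wedge v|^2)=4|u|^2(1-|v'|^2),
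\ee
and $q=b>0$ where $u=0$. Hence
$$
\theta=\arccos(b/|q|)
$$
is well defined and continuous on $U$. It vanishes exactly where $u=0$ and
is smooth elsewhere. By \eqref{lam} we have $S(q)=2\<\lambda,S\>q$ and
$S(b)=2\<v,S\>b$, so $\theta$ is constant along the leaves.

We claim that, where $u\neq0$,
\be\label{sub}
\Delta\theta\geq4|u|\sqrt{1-|v'|^2}.
\ee
Set $\mathcal L=\sum_j(\n^v_{e_j}\n^v_{e_j}-\n^v_{\n^h_{e_j}e_j})$. This
agrees with $\Delta$ on functions that are constant along the leaves. The
$\D$-component of $[e_1,e_2]$ is $2u$, and the curvature of $\n^v$ is given
by
$$
\<R^v(e_1,e_2)T,S\>=\<C_Te_2,C_Se_1\>-\<C_Te_1,C_Se_2\>,
$$
that is, $R^v(e_1,e_2)T=2\<v,T\>u-2\<u,T\>v$. The second equation in
\eqref{lam}, and its consequence $e_2(q)=ie_1(q)$, yield
$$
\mathcal L\lambda=-iR^v(e_1,e_2)\lambda-2i\n_u\lambda,\qquad
\mathcal L\log q=-4i\<\lambda,u\>.
$$
With $\mu=\n^v_{e_1}\lambda$, it follows that
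$$
\mathcal Lb=-4|\mu|^2+8|u\wedge v|^2-4(2-b)|u|^2,\qquad
\mathcal L\log|q|=4|u|^2.
$$
Put $y=\<\mu,\bar\lambda\>$ and $z=\<\mu,\lambda\>/q$. Then
$(e_1-ie_2)(b)=-2y$ and $(e_1-ie_2)(\log|q|)=-2z$. Therefore
$|q|\,|\n\cos\theta|=2|y-bz|$ and, by \eqref{qb},
\be\label{cos}
|q|\Delta\cos\theta=-2(|q|^2-b^2)
-4\big(|\mu|^2+2\re(y\bar z)-b|z|^2\big).
\ee

To estimate the last term, give $\R\oplus\D$ the Lorentzian metric for
which $(1,0)$ is a unit timelike vector orthogonal to $\D$. Consider the
complex vectors $\ell=(1,\lambda)$ and $\eta=(z,\mu+z\lambda)$. The last
parenthesis in \eqref{cos} equals $\<\eta,\bar\eta\>$, and
$$
\<\ell,\ell\>=-q,\quad\<\ell,\bar\ell\>=-b,\quad\<\eta,\ell\>=0,\quad
\<\eta,\bar\ell\>=y-bz.
$$
Since $|q|>|b|$, the real and imaginary parts of $\ell$ span a Lorentzian
plane, whose orthogonal complement is spacelike. The component of $\eta$
along this plane is $(y-bz)(b\ell-q\bar\ell)/(|q|^2-b^2)$. Hence
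$$
4\<\eta,\bar\eta\>\geq\frac{4b|y-bz|^2}{|q|^2-b^2}=b|\n\theta|^2.
$$
The left side of \eqref{cos} is
$-\sqrt{|q|^2-b^2}\,\Delta\theta-b|\n\theta|^2$, so \eqref{sub} follows.

Next we show that there is a constant $\Lambda$ such that on $U$
\be\label{log}
S(\log\|\a\|)=\<v,S\>\quad\text{and}\quad\Delta\log\|\a\|\geq-\Lambda.
\ee
The equality follows from \eqref{E3}. For the inequality, set
$$
\sigma=\a(e_1,e_1+ie_2),\qquad\tau=(\n_{e_1}\a)(e_1,e_1+ie_2).
$$
The restriction of $\n\a$ to $E$ is symmetric and traceless. Hence its
squared norm is $4|\tau|^2$, while the $E$-component of $\n\|\a\|$ has
squared norm $2|\<\tau,\bar\sigma\>|^2/|\sigma|^2\leq2|\tau|^2$. Each
derivative $\n_T\a$ appears three times in $\|\n\a\|^2$. Thus
$\|\n\a\|^2\geq2|\n\|\a\||^2$. Simons' inequality \cite{si},
$$
\tfrac12\Delta\|\a\|^2\geq\|\n\a\|^2-m\|\a\|^2-2\|\a\|^4,
$$
now gives \eqref{log} with $\Lambda=m+2\sup\|\a\|^2$.

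Suppose that $\theta>\theta_0>0$ at some point. For all small $\epsilon>0$
the function
$$
\Phi=\theta+\epsilon\log(\|\a\|/\sup\|\a\|)\leq\theta
$$
has supremum greater than $\theta_0$. By minimality $\a=0$ outside $U$, so
$\Phi$ extends continuously to $M^m$ with the value $-\infty$ there. It is
smooth where it is positive. Compose it with a smooth nondecreasing function
that is constant below $\theta_0/2$ and is the identity above $\theta_0$,
and apply the Omori--Yau principle. We obtain points $x_j\in U$ with
$\theta(x_j)>\theta_0$, $|\n\Phi|(x_j)\to0$ and
$\limsup\Delta\Phi(x_j)\leq0$.

The $\D$-component of $\n\Phi$ is $\epsilon v$, so $|v|(x_j)\to0$. Then
\eqref{sub} and \eqref{log} give
$\limsup|\lambda|(x_j)\leq\epsilon\Lambda/4$. But $\theta$ tends to zero
with $|\lambda|$, which is a contradiction for small $\epsilon$. Hence
$u=0$.\qed

\noindent\emph{Proof of Theorem \ref{main}:} Minimality excludes $r=1$.
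Part (i) follows from Lemmas \ref{low} and \ref{two} and Proposition
\ref{vertex}.

In part (ii), Proposition \ref{florit} gives $r\leq k<m$, so we may assume
$r\geq4$. We claim that $\a$ has no smooth decomposition on any open subset
of $U$. Suppose that $E_1\oplus E_2$ is one. At a given point, Lemma
\ref{alg} provides a common eigenvector of all $C_T$ in $E_j\otimes\C$,
with eigenvalues $\<v_j+iu_j,T\>$ for some $u_j,v_j\in\D$. Applying
\eqref{tensor} to these eigenvectors and their conjugates gives
$$
\<v_1,v_2\>=1,\qquad\<u_1,u_2\>=\<u_1,v_2\>=\<v_1,u_2\>=0.
$$
If $v_j'$ is the component of $v_j$ orthogonal to $u_j$, then
$\<v_1',v_2'\>=1$. However, $|v_j'|^2$ is a real eigenvalue of $C_{v_j'}$,
so $|v_j'|<1$ by Proposition \ref{eig}. This proves the claim.

If some $C_T$ had reducible minimal polynomial at a point, it would have a
nontrivial real spectral projection, since it is semisimple. This projection
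extends smoothly to nearby points as a polynomial in $C_T$, contradicting
Lemma \ref{alg} and the claim. So every nonzero element of
$\mathcal C=\R I+\{C_T\}$ is invertible, and those that are traceless are
multiples of complex structures. Two complex structures
$J_1,J_2\in\mathcal C$ commute, so $(J_1-J_2)(J_1+J_2)=0$ and
$J_1=\pm J_2$. Thus, at each point of $U$, the space $\mathcal C$ is $\R I$
or $\spa\{I,J\}$.

If $\mathcal C=\R I$ throughout $U$, case (a) of Proposition \ref{vertex}
applies. Otherwise $\mathcal C=\spa\{I,J\}$ on an open set. Then $r<2p$ by
Lemma \ref{extremal} and the claim. Hence $k=r+1<m$, and case (b)
applies.\qed

\noindent\emph{Proof of Theorem \ref{sph}:} Suppose that $r>0$. Either
hypothesis gives $r<m$, the second by Proposition \ref{florit}. By Lemmas
\ref{low} and \ref{alg}, at a point of $U$ the $C_T$ have a common complex
eigenvector. The imaginary part of its eigenvalue is a linear function on
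$\D$, and it is injective by Proposition \ref{eig}. Hence $m-r=1$, which
contradicts the first hypothesis.

Under the second hypothesis we must have $r=2p\geq4$. As in Lemma
\ref{low}, a polynomial in $C_T$ is a complex structure, so Lemma
\ref{extremal} gives a smooth decomposition. Then \eqref{tensor} reads
$C_T|_{E_1}\otimes C_T|_{E_2}=-I\otimes I$. Thus $C_T|_{E_1}$ is a real
multiple of $I$, contradicting Proposition \ref{eig}.\qed

\section{The proof of Theorem \ref{cyl}}

The main point is that the kernel of the splitting tensor is parallel. This
rests on the following fact about commutative algebras.

\begin{lemma}\label{quad}
Let $E$ be a Euclidean space and $X\mapsto L_X$ a linear map into its
endomorphisms. Assume that for some $\delta>0$ and all $X,Y\in E$,
$$
L_XY=L_YX\quad\text{and}\quad|Y-L_XY|\geq\delta|Y|.
$$
Then $L=0$.
\end{lemma}

\proof The map $G(X)=L_XX$ has differential $2L_X$. Suppose that its
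maximal rank $k$ is positive. The image of $G$ has dimension $k$, while the
image of the semialgebraic set where the rank is less than $k$ has smaller
dimension. So there is a value $y\neq0$ such that $L_X$ has rank $k$ at
every point of the nonempty set $G^{-1}(y)$. Let $\Sigma$ be a connected
component of this set. By the constant rank theorem, $\Sigma$ is a closed
submanifold of $E$ with $T_X\Sigma=\ker L_X$, and $F=\im L_X$ does not
depend on $X\in\Sigma$.

Let $X\in\Sigma$ and $Z\in\ker L_X$. Apply the assumed inequality to
$L_{tX}$ and the vector $Z+Y/t$, and let $t\to\infty$. This gives
$|Z-L_XY|\geq\delta|Z|$ for all $Y$. Hence the orthogonal projection
$\pi\colon\Sigma\to F^\perp$ satisfies $|\pi_*Z|\geq\delta|Z|$. Since
$\Sigma$ is complete and $\dim\Sigma=\dim F^\perp$, the map $\pi$ is a
covering, and in particular it is onto. So some $X\in\Sigma$ lies in $F$,
that is, $X=L_XY=L_YX$ for some $Y$. The assumed inequality forces $X=0$,
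which contradicts $G(X)=y\neq0$.\qed

\begin{lemma}\label{count}
If $c=0$ and $\a$ is bounded, then $\D_0=\{T\in\D:C_T=0\}$ has codimension
at most $r^2/4$ in $\D$.
\end{lemma}

\proof At a given point choose a shape operator $A=A_\xi|_E$ of maximal
rank. Since $A+tA_\eta$ cannot have larger rank, we have
$A_\eta(\ker A)\subset\im A$ for all normal vectors $\eta$; this is Moore's
lemma on regular elements \cite{mo}. Let $E_+$ and $E_-$ be the sums of the
positive and of the negative eigenspaces of $A$. The condition
\be\label{block}
\<AC_TE_+,E_-\>=0
\ee
consists of at most $r^2/4$ linear equations on $T$. We show that it implies
$C_T=0$.

Let $C_TZ=\mu Z$ with $0\neq Z\in E\otimes\C$. Then
$C_T^tA_\eta Z=\mu A_\eta Z$ for all $\eta$. Some $A_\eta Z$ is a nonzero
vector in the complexified image of $A$: take $\eta=\xi$ if $AZ\neq0$, and
otherwise any $\eta$ with $A_\eta Z\neq0$. Write that vector as
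$A(Z_++Z_-)$ with $Z_\pm\in E_\pm\otimes\C$. Then
$AC_T(Z_++Z_-)=\mu A(Z_++Z_-)$. Pair this with $\bar Z_+-\bar Z_-$. The
left side is real by \eqref{block} and the symmetry of $AC_T$, and the right
side is a positive multiple of $\mu$.

So all eigenvalues of $C_T$ are real. By Proposition \ref{eig}, the inverse
$(I-tC_T)^{-1}$ exists and is bounded for $t\in\R$. Its existence shows that
$C_T$ is nilpotent, and then its boundedness gives $C_T=0$.\qed

\noindent\emph{Proof of Theorem \ref{cyl}:} We may assume $r>0$ and
$m>r+r^2/4$. Work on a connected open subset of $U$ where $\D_0$ has
constant dimension, and let $T$ be a section of $\D_0$. By \eqref{E1},
$\n_ST\in\D_0$ for $S\in\D$. By \eqref{E2} and Proposition \ref{eig}, the
map $L_X=C_{\n^v_XT}$ satisfies the hypotheses of Lemma \ref{quad} at each
point. Hence $\n_XT=\n^v_XT\in\D_0$ for $X\in E$. Thus $f_*\D_0$ is a
constant subspace of $\R^n$. The first claim follows from Proposition
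\ref{global} and Lemma \ref{count}.

For sharpness, write $r=a+b$ with $ab=\lfloor r^2/4\rfloor$. Given
$(P,Q,D)\in\R^a\times\R^b\times\R^{a\times b}$, consider
$$
H(x,y)=\<P,x\>+\<Q,y\>+\<x,Dy\>-\sqrt{1-|x|^2}+\sqrt{1-|y|^2}
$$
on the product of the closed unit balls of $\R^a$ and $\R^b$. It is strictly
convex in $x$ and strictly concave in $y$, so it has a unique saddle point.
This point is interior, because the square roots have infinite slope at the
boundary. Moreover,
$$
\Hess H((X,Y),(X,-Y))\geq|X|^2+|Y|^2,
$$
so the inverse of $\Hess H$ has norm at most one. Therefore the saddle point
$(x,y)$ depends analytically on $(P,Q,D)$, with bounded differential, and
defines a submersion onto the product of the open balls.

The saddle value $h(P,Q,D)$ has gradient $(x,y,x\otimes y)$. Hence its graph
is a complete analytic hypersurface of dimension $r+ab$ and rank $r$, with
bounded second fundamental form. It has no constant tangent direction, since
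the functions $1,x_i,y_j,x_iy_j$ are linearly independent.\qed

\section{The examples}

\noindent\emph{Proof of Theorem \ref{exhyp}:} We use the mechanism by which
fibers of complex valued harmonic morphisms are minimal \cite{be}. Write the
points of $\Hy^{m+2}\subset\Lo^3\times\R^m$ as $(sy,w)$, with $y\in\Hy^2$
and $s=\sqrt{1+|w|^2}$. The metric is the warped product
$s^2\<\,,\>_{\Hy^2}+\<\,,\>_{\Hy^m}$. Let $\zeta=\zeta(y)$ be a conformal
diffeomorphism of $\Hy^2$ onto the disc $|\zeta|<\epsilon$ in $\C$, where
$\epsilon\leq1$. Since $|\n\log s|\leq1$, on $\Hy^{m+2}$ we have
$$
\<\n\zeta,\n\zeta\>=0,\qquad\Delta\zeta=0,\qquad
|\n\zeta|+\|\Hess\zeta\|\leq C\epsilon/s.
$$
Here and below $C$ denotes constants that depend only on $m$. For
$a\in\C^m$, the function $h_a=\<w,a\>$ has gradient $a+h_a(sy,w)$, which is
orthogonal to $\n\zeta$ and has norm at most $s|a|$. Also
$\Hess h_a=h_a\<\,,\>$.

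Consider the nowhere vanishing isotropic curve in $\C^m$ given by
$$
\eta(\zeta)=(1-Q,\,i(1+Q),\,2\zeta,\,2\zeta^2,\dots,2\zeta^{m-2}),
\qquad Q=\sum_{j=1}^{m-2}\zeta^{2j}.
$$
Set $F=\<w,\eta(\zeta)\>$ and $M^m=F^{-1}(0)$. This is a closed submanifold
and a vector bundle of rank $m-2$ over $\Hy^2$, hence a properly embedded
copy of $\R^m$. Writing $F_j=\<w,\eta^{(j)}(\zeta)\>$, we have along $M^m$
that
$$
\n F=\eta+F_1\n\zeta,\qquad
\Hess F=F_2\,d\zeta^2+F_1\Hess\zeta+2\,d\zeta\,dh_a|_{a=\eta'}.
$$
Thus $\Hess F$ is traceless there. From $\<\n F,\n F\>=F^2$ we see that
along $M^m$ the real and imaginary parts of $\n F$ form a conformal basis of
the normal plane, and that $\Hess F(\n F,\cdot)=0$. So $\Hess F$ is
traceless on the normal plane and hence on $TM$. Since
$\<\a,\n F\>=-\Hess F$, the submanifold is minimal. The bounds
$|F_1|,|F_2|\leq Cs$ and $|\n F|\geq|\eta|\geq1$ give
$\|\a\|\leq C\epsilon$.

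As a vector of $\Lo^3\otimes\C$, $s\n\zeta$ is the gradient $\xi(y)$ of
$\zeta$ on $\Hy^2$. So the normal plane depends only on
$(\zeta,F_1/s)\in\C^2$, and $r\leq4$.

If an open part of $M^m$ were part of a generalized cone, some constant
vector $(a,b)\neq0$ of $\Lo^3\times\R^m$ would be orthogonal to $\n F$
there. This is also true for the other two types of cones in \cite{dksv3}.
By analyticity,
$$
\<b,\eta\>+s^{-1}F_1\<a,\xi\>=0\quad\text{on }M^m.
$$
Taking $w=0$ gives $b=0$, because the components of $\eta$ are linearly
independent. Also $F_1\not\equiv0$ on $M^m$, as one sees at $\zeta=0$. So
$a$ is orthogonal to all tangent planes of $\Hy^2$, and $a=0$. This is a
contradiction. Finally, $r=4$ by part (i) of Theorem \ref{main}.\qed

\noindent\emph{Proof of Theorem \ref{exeuc}:} Write the points of $\R^7$ as
$(X,Y)$, with $X$ a $2\times2$ matrix and $Y\in\R\times\R^2$. Let $R_s$ be
the rotation of $\R^2$ by the angle $s$. For $s\in\R$, $t$ modulo
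$2\pi/\sqrt3$ and $x\in\R^3$, define
$$
f(s,t,x)=\left(R_s\begin{pmatrix}\sqrt5&x_2\\ \sqrt5\,x_1&\sqrt2\,x_3
\end{pmatrix}R_{-\sqrt3\,t},\;\;x_1-2s,\;\;
R_{2\sqrt2\,s}\begin{pmatrix}x_2\\x_3\end{pmatrix}\right).
$$
This map is proper. It is equivariant under a two-parameter group of rigid
motions, so we may compute at $s=t=0$. The map
$$
\pi(X,Y)=\Big(X_{11}-i\,\frac{X_{22}-\sqrt2\,Y_3}{\sqrt3},\;\;
\frac{X_{21}-\sqrt5\,Y_1}{\sqrt6}+i\,\frac{X_{12}-Y_2}{\sqrt2}\Big)
$$
annihilates $f_{x_1},f_{x_2},f_{x_3}$ and is an isometry from their
orthogonal complement onto $\C^2$. Differentiation gives
$\pi f_s=\phi$ and $\pi f_t=i\phi$, where
$$
\phi(x)=\big(-\sqrt5\,x_1+i\sqrt3\,x_2,\;\sqrt{15/2}+ix_3\big).
$$
Since $|\phi|^2\geq1+|x|^2$, the map $f$ is an immersion, and $\pi$
identifies its normal space with $\C^2/\C\phi$.

The vectors $Z_1=\partial_s-\sum_ja_j\partial_{x_j}$ and
$Z_2=\partial_t-\sum_jb_j\partial_{x_j}$, where
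$$
a=\big(1/2,\,-3x_3/\sqrt2,\,\sqrt2\,x_2\big),\qquad
b=\big(-\sqrt{5/6}\,x_3,\,\sqrt{15}/2,\,\sqrt{10/3}\,x_1\big),
$$
are orthogonal to all $\partial_{x_j}$. Hence they are orthogonal to each
other and have length $|\phi|$. As $f$ is affine in $x$, the mean curvature
vector is proportional to
$$
\a(Z_1,Z_1)+\a(Z_2,Z_2)=\pi(f_{ss}+f_{tt})-2\,d\phi(a)-2i\,d\phi(b)
\quad\text{mod }\C\phi.
$$
This vanishes, because $f_{ss}+f_{tt}=(-4X,0,-8x_2,-8x_3)$ and
$$
\pi(f_{ss}+f_{tt})=\Big(-4\sqrt5-\frac{8i}{\sqrt6}\,x_3,\;
-2\sqrt{10/3}\,x_1+2\sqrt2\,ix_2\Big)=2\,d\phi(a)+2i\,d\phi(b).
$$
So $f$ is minimal.

The derivatives $f_{sx_j}$ and $f_{tx_j}$ are bounded, while $a$, $b$,
$f_{ss}$, $f_{st}$ and $f_{tt}$ are $O(|\phi|)$. Thus $\|\a\|=O(1/|\phi|)$.
For $w\in\spa\{\partial_{x_j}\}$ we have
$$
\a(w,Z_1)=d\phi(w),\qquad\a(w,Z_2)=i\,d\phi(w)\quad\text{mod }\C\phi.
$$
Since $d\phi(\R^3)\oplus\R\phi=\C^2$, the relative nullity is the line
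$\{w:d\phi(w)\in\C\phi(x)\}$. The complex line $\C\phi(x)$ varies with $x$,
so no nonzero $w$ belongs to the relative nullity for all $x$. Hence $f$ is
not a cylinder.\qed

\begin{thebibliography}{99}

\bibitem{amr} L.\ Al\'ias, P.\ Mastrolia and M.\ Rigoli,
\emph{Maximum principles and geometric applications}, Springer, 2016.

\bibitem{be} P.\ Baird and J.\ Eells, \emph{A conservation law for harmonic
maps}, Lecture Notes in Math.\ 894, Springer, 1981, 1--25.

\bibitem{cf} S.\ Canevari, G.\ de Freitas, F.\ Guimar\~aes, F.\ Manfio and
J.\ P.\ dos Santos, \emph{Complete submanifolds with relative nullity in
space forms}, arXiv:1910.04050.

\bibitem{dg} M.\ Dajczer and D.\ Gromoll, \emph{Rigidity of complete
Euclidean hypersurfaces}, J.\ Differential Geom.\ 31 (1990), 401--416.

\bibitem{dksv1} M.\ Dajczer, Th.\ Kasioumis, A.\ Savas-Halilaj and
Th.\ Vlachos, \emph{Complete minimal submanifolds with nullity in Euclidean
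space}, arXiv:1607.08649.

\bibitem{dksv2} M.\ Dajczer, Th.\ Kasioumis, A.\ Savas-Halilaj and
Th.\ Vlachos, \emph{Complete minimal submanifolds with nullity in Euclidean
spheres}, arXiv:1704.06401.

\bibitem{dksv3} M.\ Dajczer, Th.\ Kasioumis, A.\ Savas-Halilaj and
Th.\ Vlachos, \emph{Complete minimal submanifolds with nullity in the
hyperbolic space}, arXiv:1711.11516.

\bibitem{dt} M.\ Dajczer and R.\ Tojeiro, \emph{Submanifold theory: beyond
an introduction}, Springer, 2019.

\bibitem{dv} M.\ Dajczer and Th.\ Vlachos, \emph{A class of complete minimal
submanifolds and their associated families of genuine deformations},
arXiv:1502.07332.

\bibitem{fl} L.\ Florit, \emph{On submanifolds with nonpositive extrinsic
curvature}, Math.\ Ann.\ 298 (1994), 187--192.

\bibitem{fz} L.\ Florit and F.\ Zheng, \emph{On nonpositively curved
Euclidean submanifolds: splitting results}, Comment.\ Math.\ Helv.\ 74
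(1999), 53--62.

\bibitem{gf} F.\ Guimar\~aes and G.\ de Freitas, \emph{Cylindricity of
complete Euclidean submanifolds with relative nullity}, arXiv:1508.06765.

\bibitem{ha} P.\ Hartman, \emph{On the isometric immersions in Euclidean
space of manifolds with nonnegative sectional curvatures II},
Trans.\ Amer.\ Math.\ Soc.\ 147 (1970), 529--540.

\bibitem{mo} J.\ D.\ Moore, \emph{Submanifolds of constant positive
curvature I}, Duke Math.\ J.\ 44 (1977), 449--484.

\bibitem{si} J.\ Simons, \emph{Minimal varieties in Riemannian manifolds},
Ann.\ of Math.\ 88 (1968), 62--105.

\end{thebibliography}
\end{document}
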